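\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\title[Actions of $(\Z/m)^r$ in dimensions four and five]
{Actions of $(\Z/m)^r$ on rationally connected fourfolds and fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
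For $n=4$ and $n=5$, we prove that $(\Z/m)^r$ acts faithfully on a
rationally connected variety of dimension $n$ if and only if
$r(1-1/m)\leq n$. For these groups and dimensions, this answers a
question of Loginov. The essential cases are $(\Z/6)^5$ on fourfolds
and $(\Z/12)^6$ on fivefolds, where every Sylow subgroup does act and
the obstruction involves two primes. We also determine all the groups
$(\Z/m)^r$ contained in $\Cr_4(\C)$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. A basic problem on the Cremona
group $\Cr_n(\C)$ is to find its finite abelian subgroups and, more
generally, the finite abelian groups that act faithfully on rationally
connected varieties of dimension $n$. Blanc \cite{Blanc} solved it for
$n=2$. For $n=3$, the groups $(\Z/m)^r$ were treated in
\cite[Theorem~1.7]{Lo26}, and the classification begun in
\cite{LoI,LPZ} was finished in \cite{LoIII}. For a group
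$G\simeq\Z/d_1\times\dots\times\Z/d_s$ with $d_1\mid\dots\mid d_s$, put
\[
 c(G)=\sum_{i=1}^s\Bigl(1-\frac1{d_i}\Bigr).
\]

\begin{theorem}[{\cite[Theorem~1.2]{LoIII}}]\label{thm-loginov}
Let $n\leq3$. A finite abelian group $G$ acts faithfully on a
rationally connected variety of dimension $n$ if and only if
$c(G)\leq n$.
\end{theorem}

The condition $c(G)\leq n$ is sufficient in all dimensions, and Loginov
asks whether it is always necessary
\cite[Proposition~1.7 and Question~1.8]{LoIII}. For $(\Z/p)^r$ with $p$
prime, necessity follows from a theorem of Koll\'ar and Zhuang
\cite[Corollary~11]{KZ}. Their method concerns one prime at a time, and
no such method can settle the question. For example, $(\Z/2)^5$ and
$(\Z/3)^5$ are both subgroups of $\Cr_4(\C)$, whereas
$c((\Z/6)^5)=25/6$. In dimension three, the interaction of different
primes is controlled by the classification of terminal singularities,
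Reid's Riemann--Roch formula and the theory of K3 surfaces. These tools
have no known counterparts in higher dimensions.

We answer the question for powers of cyclic groups in the next two
dimensions.

\begin{theorem}\label{thm-main}
Let $n\in\{4,5\}$, $m\geq2$ and $r\geq1$. The group $(\Z/m)^r$ acts
faithfully on a rationally connected variety of dimension $n$ if and
only if $r(1-1/m)\leq n$. Thus the largest possible $r$ is given by the
table
\[
\begin{array}{c|cccccc}
 m&2&3&4&5&6&\geq7\\ \hline
 n=4&8&6&5&5&4&4\\
 n=5&10&7&6&6&6&5
\end{array}
\]
\end{theorem}

For rational fourfolds, exactly one entry of the table changes.

\begin{theorem}\label{thm-cremona}
The group $(\Z/m)^r$ embeds into $\Cr_4(\C)$ precisely in the cases
\[
 m=2,\ r\leq8;\qquad m=3,\ r\leq6;\qquad m=4,\ r\leq5;\qquad
 m\geq5,\ r\leq4.
\]
\end{theorem}

We do not settle Loginov's question for arbitrary abelian groups, even
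in dimension four.

The proof of Theorem~\ref{thm-main} takes place on a terminal Fano
variety with an action of $G=(\Z/m)^r$. Let $A\subset G$ be a Sylow
$p$-subgroup. By the holomorphic Lefschetz formula, every element of
order prime to $p$ fixes pointwise an $A$-invariant subvariety whose
holomorphic Euler characteristic is prime to $p$. In the critical cases,
such subvarieties force the existence of two orbits of divisors with
nontrivial inertia. The hardest situation is that of an $A$-fixed
singular point. There we replace the classification of singularities by
the Hodge index theorem on the exceptional divisor of a plt blow-up.
Finally, dividing by an inertia subgroup of one divisor makes the
anticanonical class large enough to apply adjunction to the other, and
this lowers the dimension.

Congruences for Euler characteristics were applied to these problems in
\cite{KZ,Lo26}. The use of invariant minimal log canonical centers
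follows Prokhorov and Shramov \cite{PS}. The uniqueness theorem of
\cite{Lo26} for the Fermat quartic is an ingredient of the
five-dimensional case.

\textbf{Organization of the paper.}
Section~\ref{sec-prelim} states the results that we quote.
Section~\ref{sec-euler} contains the congruences, and
Section~\ref{sec-reflections} produces the two divisors. The groups
$(\Z/6)^5$ and $(\Z/12)^6$ are excluded in Section~\ref{sec-critical}.
Section~\ref{sec-five} deals with $(\Z/5)^5$ and is needed only for
Theorem~\ref{thm-cremona}. Both theorems are deduced in
Section~\ref{sec-proofs}.

\section{Preliminaries}\label{sec-prelim}

Our reference for singularities of pairs is \cite{Kollar}.

\subsection{Group actions}
We say that a group \emph{acts in dimension $n$} if it acts faithfully
on a rationally connected variety of dimension $n$. Let a finite abelian
group $G$ act faithfully on a normal variety $X$. The \emph{inertia
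group} $G_Z$ of a subvariety $Z$ consists of the elements that fix $Z$
pointwise. A \emph{reflection divisor} is a prime divisor $D$ with
$G_D\neq1$. The group $G_D$ is cyclic and depends only on the orbit of
$D$.

A \emph{$G\Q$-Fano variety} is a terminal Fano variety with a faithful
action of $G$ on which all invariant Weil divisors are $\Q$-Cartier and
numerically proportional. The equivariant minimal model program gives
the following alternative; see \cite{BCHM,PS}.

\begin{proposition}\label{prop-mmp}
Let $G$ act faithfully on a rationally connected variety $X$ of
dimension $n$. Then either $X$ is $G$-birational to a $G\Q$-Fano
variety, or $G$ is an extension of groups acting in dimensions
$n_1,n_2>0$ with $n_1+n_2=n$.
\end{proposition}

The function $c$ is strictly increasing with respect to inclusion, and
\begin{equation}\label{eq-sub}
 c(G)\leq c(H)+c(G/H)
\end{equation}
for every subgroup $H$ \cite[Lemma~3.1]{LoIII}.

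\begin{lemma}\label{lem-equality}
Let $G=(\Z/q)^s$, where $q$ is a prime power. If equality holds in
\eqref{eq-sub}, then $H\simeq(\Z/q)^t$ for some $t$.
\end{lemma}

\begin{proof}
In a suitable basis, $H=\prod_{i=1}^s\Z/e_i$ and
$G/H=\prod_{i=1}^s\Z/(q/e_i)$. The two sides of \eqref{eq-sub} differ by
$\sum(1-1/e_i)(1-e_i/q)$.
\end{proof}

\subsection{Three rigid actions}
Put $\Gamma=\Z/2\times(\Z/6)^3$ and
\[
 \Phi_q=\{x_0^q+\dots+x_q^q=0\}\subset\PP^q,\qquad
 \Psi=\{x_0^6+x_1^6+x_2^6+x_3^6+y^2=0\}\subset\PP(1,1,1,1,3).
\]
The groups $(\Z/q)^q$ and $\Gamma$ act diagonally on these smooth Fano
varieties.

\begin{theorem}\label{thm-rigid}
Let a finite abelian group $G$ act faithfully on a rationally connected
variety $X$. Up to an automorphism of $G$, the following hold.
\begin{enumerate}
\item If $q\in\{3,4\}$, $G=(\Z/q)^q$ and $\dim X=q-1$, then $X$ is
$G$-birational to $\Phi_q$.
\item If $G\supset\Gamma$ and $\dim X=3$, then $G=\Gamma$ and $X$ is
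$G$-birational to $\Psi$.
\end{enumerate}
Moreover, a finite abelian group containing $\Gamma$ is not an extension
of groups acting in dimensions one and two, in either order.
\end{theorem}

Part (1) is proved in \cite{Beauville} for $q=3$ and in
\cite[Theorem~1.3]{Lo26} for $q=4$. Part (2) is
\cite[Theorems~1.2 and~1.5]{LoIII}. The last assertion follows from
\cite[Proposition~3.11]{LoI}, since $\Gamma$ does not embed into
$\Cr_3(\C)$.

\subsection{Adjunction and plt blow-ups}
Let $(X,E+\Delta)$ be a plt pair, where $E$ is a prime divisor, and let
$C\subset E$ be a prime divisor. Transversally to $C$, the pair $(X,E)$
is a quotient of $(\C^2,\{y=0\})$ by a diagonal cyclic group of some
order $e$ acting freely outside the origin. We have
\begin{equation}\label{eq-diff}
 \mult_C\Diff_E(\Delta)=1-\frac1e+\mult_C(\Delta|_E),
\end{equation}
and restrictions of integral divisors have multiplicity in $\frac1e\Z$
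along $C$. In particular, if $C$ lies on a component of $\Delta$ with
coefficient $\beta$, then \eqref{eq-diff} is at least $\beta$. See
\cite[Sections~3.3 and~4.1]{Kollar}.

Let a finite group act on a klt pair $(X,\Delta)$ of dimension at least
two and fix a point $P$. Then there is an equivariant \emph{plt blow-up}
$\mu\colon X'\to X$ at $P$: it is an isomorphism outside $P$, the fiber
$E$ over $P$ is a prime divisor, $-E$ is $\Q$-Cartier and $\mu$-ample,
and $(X',E+\mu_*^{-1}\Delta)$ is plt. To obtain it, apply
\cite[Lemma~1]{Xu} to the quotient and use \cite[Lemma~2.13]{LX}. With
its different, $E$ is a klt log Fano pair, so it is rationally connected
\cite{HM}.

To study an inertia group $G_Z$, we cut $X$ by the preimages of $\dim Z$
general very ample divisors on $X/G_Z$ and take the germ at a point of
$Z$. We call this germ a \emph{slice} along $Z$. The group $G_Z$ acts
faithfully on it. By Bertini's theorem, slicing preserves terminal, klt
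and plt singularities.

\begin{lemma}\label{lem-inertia}
Let a finite abelian group $G$ act faithfully on a klt pair
$(X,\Delta)$, and let $Z\subset X$ have codimension $N\geq1$. There is a
cyclic subgroup $I\subset G_Z$ such that $G_Z/I$ acts in dimension
$N-1$.
\end{lemma}

\begin{proof}
For $N=1$, take $I=G_Z$. Otherwise, take the inertia group of the
exceptional divisor of a plt blow-up of a slice.
\end{proof}

\begin{lemma}\label{lem-branch}
Let a finite abelian group $A$ of exponent dividing $q$ act faithfully
on a normal variety $X$. Let $E$ be an invariant prime divisor with
$|A_E|=q$, and let $C\subset E$ have codimension two in $X$. Suppose
that $(X,E)$ is plt at the generic point of $C$ and that $A_C\neq A_E$.
Then $C$ lies on a reflection divisor $D\neq E$. If $|A_C|=q^2$, then
$D$ can be chosen with $|A_D|=q$.
\end{lemma}

\begin{proof}
Write a slice along $C$ as a quotient of $(\C^2,\{y=0\})$. The lifts of
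the elements of $A_C$ form a finite group preserving $\{y=0\}$, so we may
assume that they are diagonal. Then $A_C$ acts on the image of $\{x=0\}$
through a cyclic group of order at most $q$. The kernel has order at
least $|A_C|/q>1$.
\end{proof}

\section{Euler characteristics and special subvarieties}\label{sec-euler}

In this section, $q$ is a power of a prime $p$ and $A$ is a finite
abelian group of exponent dividing $q$. For an irreducible projective
variety $Z$, put $\chi(Z)=\chi(\widetilde Z,\OO_{\widetilde Z})$, where
$\widetilde Z$ is a resolution of $Z$.

\subsection{A congruence}
The following extension of the bound of \cite{KZ} is proved by the
polynomial method of Chevalley--Warning and Olson \cite{Olson}.

\begin{proposition}\label{prop-congruence}
Let $A$ act faithfully on a smooth projective variety $Z$ of dimension
$n$.
\begin{enumerate}
\item If $p\nmid\chi(Z)$, then $c(A)\leq n$.
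\item If $q=p$ and the character $\det R\Gamma(Z,\OO_Z)$ of $A$ is
nontrivial, then $c(A)\leq n+1/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A=\prod\Z/q_i$. By Kummer theory, $\C(Z)$ is obtained from
$\C(Z)^A$ by adjoining roots $f_i^{1/q_i}$. Choose a smooth projective
model $Y$ of $\C(Z)^A$ on which the divisors $\dv f_i=\sum_Ev_{i,E}E$
are supported on a simple normal crossing divisor. The normalization of
$Y$ in $\C(Z)$ has quotient singularities, so it computes the cohomology
of $\OO_Z$. The eigensheaves of this cover are
\[
 L_a=\OO_Y\Bigl(\sum_Ex_E(a)E\Bigr),\qquad
 x_E(a)=\Bigl\lfloor\sum_i\frac{a_iv_{i,E}}{q_i}\Bigr\rfloor,
 \qquad 0\leq a_i<q_i.
\]
The function $\chi(Y,\OO_Y(\sum x_EE))$ is an integer-valued polynomial
of degree at most $n$. Hence it is an integral combination of products
$\prod_E\binom{x_E}{k_E}$ with $\sum k_E\leq n$.

For every integer $l$, the coefficient of $t^{qk}$ in
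$(1+t)^l\in\mathbb F_p[[t]]$ is $\binom{\lfloor l/q\rfloor}{k}$.
Therefore $\prod_E\binom{x_E(a)}{k_E}$ is congruent modulo $p$ to the
coefficient of $\prod_Et_E^{qk_E}$ in
\[
 \prod_iU_i^{a_i},\qquad\text{where}\quad
 U_i=\prod_E\bigl(1+t_E^{q/q_i}\bigr)^{v_{i,E}}.
\]
This monomial has degree at most $qn$. On the other hand, in
characteristic $p$ the series
\[
 \sum_a\prod_iU_i^{a_i}=\prod_i(U_i-1)^{q_i-1}
\]
has no terms of degree less than $q\,c(A)$. If $c(A)>n$, we conclude
that $p$ divides $\sum_a\chi(L_a)=\chi(Z)$.

In (2), the coordinates of the determinant are $\sum_aa_i\chi(L_a)$
modulo $p$. The same argument applies, since
$\sum_{a=0}^{p-1}aU^a=-U(U-1)^{p-2}$ lowers the bound on the degree by
one.
\end{proof}

\subsection{Special subvarieties}
Let $A$ act on a projective variety $X$.

\begin{definition}
An irreducible subvariety $Z\subset X$ is \emph{special} if it is
$A$-invariant and $p\nmid\chi(Z)$.
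\end{definition}

For example, fixed points are special. Let $Z\subset X$ be any
irreducible subvariety, let $H$ be its setwise stabilizer, and let
$\rho\colon\widetilde Z\to Z$ be an $H$-equivariant resolution. For a
character $\psi$ of $H$, denote by $[Z,\psi]$ the class of
$\operatorname{Ind}_H^A(\psi\otimes R\rho_*\OO_{\widetilde Z})$ in the
Grothendieck group of equivariant coherent sheaves.

\begin{lemma}\label{lem-devissage}
Let $\mathcal F$ be an equivariant coherent sheaf supported on an
invariant closed subset $W\subset X$.
\begin{enumerate}
\item The class of $\mathcal F$ is an integral combination of classes
$[Z,\psi]$ with $Z\subset W$. For an invariant irreducible component $Z$
of $W$, the coefficients of the classes $[Z,\psi]$ add up to the length
$\ell_Z(\mathcal F)$ of $\mathcal F$ at the generic point of $Z$.
\item If every special subvariety contained in $W$ is a component of
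$W$, then
\[
 \chi(\mathcal F)\equiv
 \sum_{Z\subset W\text{ special}}\ell_Z(\mathcal F)\chi(Z)\pmod p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After filtering, we may assume that $\mathcal F$ is a sheaf on the
reduced scheme $W$. Its stalk at the generic point of a component $Z$ is
spanned by eigenvectors of the stabilizer of $Z$, so it has a
$\C(Z)$-basis of eigenvectors. Subtracting the corresponding classes
$[Z,\psi]$ gives a class with smaller support, and (1) follows by
induction. The Euler characteristic of $[Z,\psi]$ is $[A:H]\chi(Z)$,
which gives (2).
\end{proof}

The next lemma relates different primes.

\begin{lemma}\label{lem-lefschetz}
Suppose that $X$ is rationally connected. Let $g$ be an automorphism of
$X$ that commutes with $A$ and has finite order $k$ prime to $p$. Then
$X^g$ contains a special subvariety.
\end{lemma}

\begin{proof}
First let $X$ be smooth, and put $\Lambda=\Z[1/k,e^{2\pi i/k}]$. The
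holomorphic Lefschetz formula \cite{AS} gives
$1=\chi(X^g,\lambda^{-1})$. Here $\lambda\in K^0(X^g)\otimes\Lambda$ is
the trace of $g$ on $\sum(-1)^j\bigwedge^jN^\vee$, and $N$ is the normal
bundle. On each component, the rank of $\lambda$ is a product of numbers
$1-\zeta$ with $\zeta^k=1\neq\zeta$, which are units of $\Lambda$.
Classes of rank zero are nilpotent. Hence $\lambda^{-1}$ is a
$\Lambda$-linear combination of classes of $A$-equivariant vector
bundles on $A$-orbits of components of $X^g$. If $X^g$ contained no
special subvariety, Lemma~\ref{lem-devissage} would give
$1\in p\Lambda$, which is false.

In general, take an equivariant resolution $X'\to X$ and a special
subvariety $Z\subset(X')^g$. The derived direct image of
$\OO_{\widetilde Z}$ is supported on $X^g$ and has Euler characteristic
prime to $p$. Now apply Lemma~\ref{lem-devissage} on $X$.
\end{proof}

Suppose that $A$ acts faithfully on a projective klt pair $(X,\Delta)$
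and that $Z\subset X$ is special of codimension $N\geq1$.
Proposition~\ref{prop-congruence}, Lemma~\ref{lem-inertia} and
\eqref{eq-sub} give
\begin{equation}\label{eq-klt}
 c(A/A_Z)\leq\dim Z,\qquad c(A_Z)\leq N-\frac1q,\qquad
 c(A)\leq\dim X-\frac1q.
\end{equation}
For terminal singularities the second bound can be improved.

\begin{lemma}\label{lem-terminal}
Let $A$ act faithfully on a terminal variety $X$ of dimension at least
two.
\begin{enumerate}
\item The exceptional divisor $E$ of an equivariant plt blow-up at a
fixed point contains a special subvariety other than $E$.
\item If $Z\subset X$ has codimension $N\geq2$, then
$c(A_Z)\leq N-2/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K_{X'}=\mu^*K_X+aE$, where $a>0$. For small $\varepsilon>0$, the
pair $(X',(1-\varepsilon)E)$ is klt and
\[
 E-\bigl(K_{X'}+(1-\varepsilon)E\bigr)\equiv_\mu(\varepsilon-a)E
\]
is $\mu$-ample. By Kawamata--Viehweg vanishing,
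$R\mu_*\OO_{X'}(E)=\OO_X=R\mu_*\OO_{X'}$. Thus $\OO_{X'}(E)/\OO_{X'}$
has Euler characteristic zero. It has length one at the generic point
of $E$, and $\chi(E)=1$. So (1) follows from
Lemma~\ref{lem-devissage}(2).

For (2), apply (1) to a slice along $Z$, and let $I\subset A_Z$ be the
inertia group of $E$. Then $c(I)\leq1-1/q$, and \eqref{eq-klt} applied
to $E$ gives $c(A_Z/I)\leq N-1-1/q$.
\end{proof}

\section{Reflection divisors}\label{sec-reflections}

\subsection{A terminal fixed point}
In this subsection, $q\in\{3,4\}$ and $p$ is the prime dividing $q$.

\begin{lemma}\label{lem-fermat}
Let $(\Z/q)^q$ act faithfully on a normal projective variety $F$ of
dimension $q-1$ with $p\nmid\chi(F)$. Then one of the following holds.
\begin{enumerate}
\item The canonical class of a resolution of $F$ is pseudo-effective.
\item The variety $F$ is equivariantly birational to $\Phi_q$. If $C_i$
is the strict transform on $F$ of $\{x_i=0\}$, possibly zero, then
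$|K_F+C_i|\neq\varnothing$ for $i=0,\dots,q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal rationally connected fibration $F\dashrightarrow T$ is
equivariant, and $\chi(T)=\chi(F)$. Let $H$ be the kernel of the action
on $T$. Apply Proposition~\ref{prop-congruence} to $T$ and to a general
fiber. Since $c((\Z/q)^q)=\dim F$, both inequalities and \eqref{eq-sub}
are equalities. By Lemma~\ref{lem-equality}, $H\simeq(\Z/q)^t$, and
$t(1-1/q)$ is the dimension of the fiber. Thus $t=0$ or $t=q$.

If $t=0$, then $F$ is not uniruled and (1) holds by \cite{BDPP}. If
$t=q$, then Theorem~\ref{thm-rigid}(1) applies. The divisor $\{x_i=0\}$
is smooth and anticanonical, so it forms a canonical pair with $\Phi_q$.
On a common resolution of $\Phi_q$ and $F$, the sum of its strict
transform and the canonical class is therefore effective. Push this sum
forward to $F$.
\end{proof}

\begin{proposition}\label{prop-local}
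Let $A=(\Z/q)^{q+2}$ act faithfully, with a fixed point, on a terminal
variety $X$ of dimension $q+1$. Then $X$ has two reflection divisors
with different inertia groups.
\end{proposition}

\begin{proof}
Suppose that all reflection divisors of $X$ have the same inertia group
$J$, where $J=1$ if there are none. Put $\beta=1-1/|J|$. Let $X'\to X$
be an equivariant plt blow-up at the fixed point, with exceptional
divisor $E$, and put $A'=A/A_E$.

\emph{Step 1. Special subvarieties of $E$.}
By Lemma~\ref{lem-terminal}, the variety $E$ has a proper special
subvariety. Hence $c(A')\leq q-1/q$ by \eqref{eq-klt}. As
$c(A)=q+1-2/q$, we obtain $|A_E|=q$ and $A'\simeq(\Z/q)^{q+1}$.

If $Z\subset E$ is special of codimension $N\geq1$, then all the
inequalities \eqref{eq-klt} for $A'$ are equalities. By
Lemma~\ref{lem-equality}, $A'_Z\simeq(\Z/q)^t$ with $t(q-1)=Nq-1$. So
$Z$ is either a fixed point or a divisor with $|A'_Z|=q$.

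\emph{Step 2. A boundary on $E/J$.}
Let $\bar E=E/J$, and let $\bar D\subset X'/J$ be the reduced image of
the reflection divisors other than $E$. The pair
$(X'/J,\bar E+\beta\bar D)$ is the crepant quotient of $(X',E)$. Thus,
with $\Theta=\Diff_{\bar E}(\beta\bar D)$, the pair $(\bar E,\Theta)$ is
klt log Fano and is the crepant quotient of $(E,\Diff_E(0))$.

By Lemma~\ref{lem-branch}, every reflection divisor for the action of
$A'$ on $E$ lies on a reflection divisor of $X'$ other than $E$. Hence it
is fixed pointwise by $J$. Let $\Sigma\subset\bar E$ be the reduced image
of the union of the reflection divisors of $E$. By \eqref{eq-diff},
\begin{equation}\label{eq-boundary}
 \Theta\geq\beta\Sigma.
\end{equation}
If some reflection divisor of $E$ has inertia of order $q$ in $A'$, then
Lemma~\ref{lem-branch} also gives $\beta=1-1/q$.

\emph{Step 3. There is no fixed point on $E$.}
Otherwise, take an equivariant plt blow-up $E'\to E$ of
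$(E,\Diff_E(0))$ at such a point, with exceptional divisor $F$.
Proposition~\ref{prop-congruence} and \eqref{eq-sub} give $|A'_F|=q$.
Since $F$ is rationally connected, Lemma~\ref{lem-fermat}(2) applies.
All the divisors $C_i$ are nonzero, because $F$ is log Fano and hence
$|K_F|=\varnothing$.

By Lemma~\ref{lem-branch}, each $C_i$ lies on the strict transform of a
reflection divisor of $E$ with inertia of order $q$. So $\beta=1-1/q$,
and $J$ fixes every $C_i$ pointwise. The inertia groups of two distinct
coordinate divisors of $\Phi_q$ intersect trivially, so $J$ acts
trivially on $F$. Thus $E'/J\to\bar E$ is a plt blow-up of
$(\bar E,\Theta)$ with exceptional divisor $F$. By \eqref{eq-diff} and
\eqref{eq-boundary}, its different is at least $\beta\sum C_i$. But
$\beta\geq1/(q+1)$, so $K_F+\beta\sum C_i$ is $\Q$-linearly equivalent
to an effective divisor. This contradicts the log Fano property.

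\emph{Step 4. There are two special divisors on $E$.}
By Steps 1--3, the proper special subvarieties of $E$ are divisors,
there is at least one of them, say $F$, and $\beta=1-1/q$. Choose a
semi-invariant rational function of order one along $F$, and write its
divisor as $W_+-W_-$, where $W_\pm$ are effective without common
components. The ideal sheaves $\OO_E(-W_\pm)$ are isomorphic, so
$\chi(\OO_{W_+})=\chi(\OO_{W_-})$. If $F$ were the only special divisor,
Lemma~\ref{lem-devissage}(2) would give $\chi(F)\equiv0\pmod p$.

\emph{Step 5. The different on a special divisor.}
Let $F\subset E$ be a special divisor and let $\bar F\subset\bar E$ be
its image. They have the same normalization $F^\nu$, since $J$ acts
trivially on $F$. Let $C$ be the sum of the reflection divisors for the
action of $A'/A'_F\simeq(\Z/q)^q$ on $F^\nu$. The variety $\bar E$ has
quotient singularities in codimension two, so the effective divisor
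$\Omega=\Diff_{F^\nu}(\Sigma-\bar F)$ is defined. We claim that
\begin{equation}\label{eq-omega}
 \Omega\geq C.
\end{equation}

Suppose that a component $C'$ of $C$ has coefficient less than one in
$\Omega$. By inversion of adjunction for surfaces, $(\bar E,\Sigma)$ is
plt at the generic point of the image of $C'$. In particular,
$\Sigma=\bar F$ near that point. The branch divisor of $E\to\bar E$ is
contained in $\Sigma$, so $(E,F)$ is plt at the generic point of the
image of $C'$ in $E$. Lemma~\ref{lem-branch} now gives a second
reflection divisor through that point, and thus a second component of
$\Sigma$. This contradiction proves \eqref{eq-omega}.

\emph{Step 6. The Hodge index theorem.}
Fix a very ample divisor $L$ on $\bar E$. We compute intersection
numbers of two Weil divisors on the normal surface cut out by $q-2$
general members of $|L|$. Put
\[
 x=(\Sigma-\bar F)\cdot\bar F,\qquad\text{so that}\quad
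 0\leq x\leq\Omega\cdot L^{q-2}.
\]
In either case of Lemma~\ref{lem-fermat}, we have
$(K_{F^\nu}+\frac1{q+1}C)\cdot L^{q-2}\geq0$. Adjunction and
\eqref{eq-omega} give
\[
 (K_{\bar E}+\bar F)\cdot\bar F
 =(K_{F^\nu}+\Omega)\cdot L^{q-2}-x
 \geq\frac q{q+1}\,\Omega\cdot L^{q-2}-x\geq-\frac x{q+1}.
\]
Let $b$ be the coefficient of $\bar F$ in $\Theta$. Then
$0<1-b\leq1/q$, and by \eqref{eq-boundary},
\[
 0>(K_{\bar E}+\Theta)\cdot\bar F
 \geq\Bigl(1-\frac1q-\frac1{q+1}\Bigr)x-(1-b)\bar F^2.
\]
For $q\geq3$, the coefficient of $x$ is greater than $1/q$. Therefore
$\bar F^2>x$. For two distinct special divisors $F_1,F_2$, this yields
\[
 \bar F_1^2>\bar F_1\cdot\bar F_2\geq0,\qquad
 \bar F_2^2>\bar F_1\cdot\bar F_2,
\]
which contradicts the Hodge index theorem.
\end{proof}

\subsection{Fano varieties}

\begin{proposition}\label{prop-global}
Let $G=(\Z/m)^r$, where $m\geq2$ is not a prime power, and let $X$ be a
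$G\Q$-Fano variety of dimension $n$ with $2\leq n<r$. Let
$A=(\Z/q)^r$ be a nontrivial Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item One has $r(q-1)\leq nq-2$.
\item If $q\in\{3,4\}$, $n=q+1$ and $r=q+2$, then $X$ has two distinct
$G$-orbits of prime divisors whose inertia groups have order divisible
by $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a prime $\ell\neq p$ dividing $m$. We first show that some
element of order $\ell$ fixes no divisor pointwise. The quotient $X/G$
is $\Q$-factorial of Picard number one, and with its branch boundary it
is a klt log Fano pair. So the coefficients of this boundary add up to
at most $n+1$ \cite[Corollary~1.3]{BMSZ}. There are
$(\ell^r-1)/(\ell-1)$ subgroups of order $\ell$ in $G$, and the inertia
group of a divisor contains at most one of them. If each of them fixed a
divisor, the sum of the coefficients would be at least
$(\ell^r-1)/\ell>n+1$.

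By Lemma~\ref{lem-lefschetz}, there is thus a subvariety $Z$ of
codimension $N\geq2$ that is special for $A$. By \eqref{eq-klt} and
Lemma~\ref{lem-terminal},
\[
 c(A)\leq c(A/A_Z)+c(A_Z)\leq(n-N)+\Bigl(N-\frac2q\Bigr).
\]
This is (1). In the situation of (2), equality holds throughout. By
Lemma~\ref{lem-equality}, $A_Z\simeq(\Z/q)^t$ with $t(q-1)=Nq-2$, so
$(t,N)=(2,2)$ or $(q+2,q+1)$. In the first case, $X$ is smooth at a
general point of $Z$, and $A_Z$ acts on the normal plane as the full
diagonal group $\mu_q^2$. In the second case,
Proposition~\ref{prop-local} applies. Either way, there are two prime
divisors with different nontrivial inertia groups in $A$. They lie in
different $G$-orbits because $G$ is abelian.
\end{proof}

\section{The groups $(\Z/6)^5$ and $(\Z/12)^6$}\label{sec-critical}

\subsection{An invariant log canonical center}\label{subsec-center}
Let $X$ be a $G\Q$-Fano variety of dimension $n$, where
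\[
 (G,n,p)=\bigl((\Z/6)^5,4,3\bigr)\quad\text{or}\quad
 \bigl((\Z/12)^6,5,2\bigr).
\]
Let $D_1,D_2$ be the two orbits given by
Proposition~\ref{prop-global}(2), regarded as reduced divisors. They are
ample and proportional, so we may number them so that $D_2-D_1$ is nef.
Let $H$ be the subgroup of order $p$ in the inertia group of $D_2$. Put
\[
 \tau\colon X\longrightarrow V=X/H,\qquad \bar G=G/H,\qquad
 \bar D_i=\tau(D_i).
\]
All $\bar G$-invariant divisors on $V$ are $\Q$-Cartier and numerically
proportional.

If $p=2$, put $\Delta=0$. If $p=3$, choose a $G$-semi-invariant function
$u$ on $X$ on which $H$ acts nontrivially, and put $f=u^3\in\C(V)$.
Replacing $u$ by $u^2$ if necessary, we may assume that $f$ has order
$1$ modulo $3$ along $\bar D_2$. In this case let
\[
 \Delta=\bigl\{\tfrac13\dv f\bigr\}
\]
be the fractional part. In both cases $\Delta$ is invariant and is at
most the branch boundary of $\tau$, so $(V,\Delta)$ is klt. The
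coefficient of $\bar D_2$ in $\Delta$ is $(p-2)/p$.

Let $t$ be the log canonical threshold of $\bar D_1$ with respect to
$(V,\Delta)$. The coefficient of $\bar D_1$ in $\Delta+t\bar D_1$ is at
most one, so the Hurwitz formula gives
\[
 \tau^*(K_V+\Delta+t\bar D_1)\leq K_X+D_1-D_2.
\]
Hence $-(K_V+\Delta+t\bar D_1)$ is ample. An lc log Fano pair that is
not klt has a unique minimal lc center \cite[Theorem~6.6]{Ambro}. Denote
this center by $Z$. It is $\bar G$-invariant, and it is rationally
connected by \cite{Kawamata,HM}. By Lemma~\ref{lem-inertia}, there is a
cyclic subgroup $I\subset\bar G_Z$ such that
\begin{equation}\label{eq-extension}
 \bar G/I\ \text{ is an extension of groups acting in dimensions }
 \dim Z\text{ and }n-1-\dim Z.
\end{equation}

\subsection{Fourfolds}
We need one property of the sextic double solid $\Psi$.

\begin{lemma}\label{lem-sextic}
Let $Z$ be a normal projective variety that is $\Gamma$-birational to
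$\Psi$, and let $h\in\C(Z)^\times$ be a semi-invariant function that is
not a cube. Then $K_Z+\{\frac13\dv h\}$ is $\Q$-linearly equivalent to
an effective divisor.
\end{lemma}

\begin{proof}
We have $\operatorname{Pic}\Psi=\Z K_\Psi$. Since $h$ is not a cube, the
divisor $\{\frac13\dv_\Psi h\}$ is nonzero. It is $\Q$-linearly
equivalent to an integral divisor, hence to $-jK_\Psi$ for an integer
$j\geq1$. Put $\Xi=\frac1j\{\frac13\dv_\Psi h\}$.

The quotient map $\pi\colon\Psi\to\Psi/\Gamma=\PP^3$ is given by
$x_0^6,\dots,x_3^6$. Therefore $\Xi=\pi^*\xi$ for an effective
$\Q$-divisor $\xi$ of degree $1/6$. In local coordinates, $\pi$ has the
form $(z_i)\mapsto(z_i^{e_i})$ with $e_i\leq6$. At every point
$P\in\Psi$ we obtain
\[
 \mult_P\Xi\leq6\mult_{\pi(P)}\xi\leq1.
\]
So $(\Psi,\Xi)$ is canonical \cite[3.14]{KollarPairs}. As
$K_\Psi+\Xi\sim_\Q0$, it follows that $K_Z+\Xi_Z$ is $\Q$-linearly
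equivalent to an effective divisor, where $\Xi_Z$ is the strict
transform of $\Xi$. Finally, $\Xi_Z\leq\{\frac13\dv_Zh\}$.
\end{proof}

\begin{proposition}\label{prop-six}
The group $(\Z/6)^5$ does not act in dimension four.
\end{proposition}

\begin{proof}
Suppose that $G=(\Z/6)^5$ does. Since $c(G)>4$,
Theorem~\ref{thm-loginov}, Proposition~\ref{prop-mmp} and \eqref{eq-sub}
give a $G\Q$-Fano fourfold $X$. We use the notation of
Subsection~\ref{subsec-center}. Here $\bar G\simeq\Z/2\times(\Z/6)^4$,
so $\bar G/I$ contains $\Gamma$. By \eqref{eq-extension} and the last
assertion of Theorem~\ref{thm-rigid}, the center $Z$ is a point or a
divisor.

\emph{Suppose that $Z$ is a point.}
The group $G$ has no fixed point on $X$, since otherwise
Lemma~\ref{lem-inertia} and Theorem~\ref{thm-loginov} would give
$c(G)<4$. So $\tau$ is \'etale over $Z$, and $Z$ is not in the support
of $\Delta$. Thus $Z$ is an lc center of $(V,t\bar D_1)$. Decrease $t$
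slightly and add a small multiple of a general very ample divisor
through $Z$. This gives an effective $\Q$-Cartier divisor $B$ such that
$(V,B)$ is klt exactly outside $Z$ and $-(K_V+\Delta+B)$ is ample.

Put $L=\lfloor\frac13\dv f\rfloor\sim_\Q-\Delta$. The sheaf $\OO_V(L)$
is an eigensheaf of $\tau_*\OO_X$, so it is invertible near $Z$. Take a
log resolution $\nu\colon W\to V$ of $V$, $B$ and $L$, and set
\[
 \mathcal J=\nu_*\OO_W\bigl(K_W+\lceil\nu^*(L-K_V-B)\rceil\bigr)
 \subset\OO_V(L).
\]
The inclusion is an equality where $(V,B)$ is klt, and it is strict at
$Z$. Since $L-K_V-B$ is ample, Kawamata--Viehweg vanishing gives
$H^1(V,\mathcal J)=0$. Hence $H^0(V,\OO_V(L))$ surjects onto
$H^0(V,\OO_V(L)/\mathcal J)\neq0$. This is impossible, because
$L\sim_\Q-\Delta$ and $\Delta>0$.

\emph{Suppose that $Z$ is a divisor.}
Then $Z=\bar D_1$ is the only lc center, so the pair
$(V,\Delta+t\bar D_1)$ is plt. By Theorem~\ref{thm-rigid}(2),
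$\bar G/\bar G_Z\simeq\Gamma$ and $Z$ is equivariantly birational to
$\Psi$. In particular, $|\bar G_Z|=6$. If $H$ fixed $D_1$ pointwise, then
$\bar G_Z=G_{D_1}/H$ would have order at most two. So $\tau$ is
unramified along $D_1$. It follows that $Z$ is not a component of
$\Delta$ and that $t=1$. Multiplying $f$ by the cube of a semi-invariant
function, which does not change $\Delta$, we may assume that
$\ord_Zf=0$. Put
\[
 h=f|_Z,\qquad\Theta=\Diff_Z(\Delta).
\]
The pair $(Z,\Theta)$ is klt log Fano.

Let $C\subset Z$ be a prime divisor, let $e$ be as in \eqref{eq-diff},
and put $\delta=\mult_C(\Delta|_Z)$. The coefficient of $C$ in $\Theta$
is $1-1/e+\delta<1$, so $0\leq\delta<1/e$. Since $\frac13\dv f-\Delta$
is integral, we have $\frac13\ord_Ch\in\delta+\frac1e\Z$. Therefore
\[
 \delta\leq\bigl\{\tfrac13\ord_Ch\bigr\}\leq1-\frac1e+\delta,
 \qquad\text{that is,}\qquad
 \Delta|_Z\leq\bigl\{\tfrac13\dv h\bigr\}\leq\Theta.
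\]
The divisor $\Delta$ is ample, so $\Delta|_Z\neq0$ and $h$ is not a
cube. By Lemma~\ref{lem-sextic}, $K_Z+\Theta$ is $\Q$-linearly
equivalent to an effective divisor. This contradicts the ampleness of
$-(K_Z+\Theta)$.
\end{proof}

\subsection{Fivefolds}

\begin{proposition}\label{prop-twelve}
There is no $G\Q$-Fano fivefold with $G=(\Z/12)^6$.
\end{proposition}

\begin{proof}
In the notation of Subsection~\ref{subsec-center}, we have
$\bar G\simeq\Z/6\times(\Z/12)^5$, and \eqref{eq-sub} gives
$c(\bar G/I)>c(\bar G)-1>4$. The two dimensions in \eqref{eq-extension}
add up to four. By Theorem~\ref{thm-loginov} and \eqref{eq-sub}, they
cannot both be at most three. Hence $\bar G/I$ acts in dimension four.
But this group contains $(\Z/6)^5$, contrary to
Proposition~\ref{prop-six}.
\end{proof}

\section{The group $(\Z/5)^5$}\label{sec-five}

\begin{proposition}\label{prop-five}
A rationally connected fourfold $X$ with a faithful action of
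$A=(\Z/5)^5$ is birational to the Fermat quintic $\Phi_5$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-congruence}, a group $(\Z/5)^t$ acting in
dimension $k\leq3$ has $t\leq k$. So by Proposition~\ref{prop-mmp} we may
assume that $X$ is $A\Q$-Fano. Since $c(A)=4$, there are no proper
special subvarieties by \eqref{eq-klt}. In particular, there are no
fixed points. Lemma~\ref{lem-devissage} gives
\begin{equation}\label{eq-one}
 \chi(\OO_X(W))\equiv1\pmod5
\end{equation}
for every invariant Weil divisor $W$.

For an equivariant sheaf $\mathcal F$, let
$\theta(\mathcal F)=\det R\Gamma(X,\mathcal F)\in A^\vee$, written
additively. Representations induced from proper subgroups have trivial
determinant, so $\theta[Z,\psi]=0$ if $Z$ is not invariant. If $Z\neq X$
is invariant, then $\theta_Z=\theta[Z,\psi]$ does not depend on $\psi$,
because $5\mid\chi(Z)$. By Proposition~\ref{prop-congruence}(2),
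Lemma~\ref{lem-terminal}(2) and \eqref{eq-sub}, we have $\theta_Z=0$
unless $Z$ is a reflection divisor. Hence
\begin{equation}\label{eq-det}
 \theta(\OO_X(W))=\sum_D(\mult_DW)\,\theta_D,
\end{equation}
where $D$ runs over the invariant reflection divisors.

Let $u$ be a semi-invariant function with character $\psi$. Then
$\theta(\OO_X(-\dv u))=\psi$. If $\psi$ vanishes on the inertia groups of
all divisors, then $5\mid\ord_Du$ for every reflection divisor $D$, and
\eqref{eq-det} gives $\psi=0$. So there are orbits of reflection
divisors $D_1,\dots,D_5$ whose inertia groups $I_1,\dots,I_5$ generate
$A$.

By \eqref{eq-det}, $\theta$ is additive on equivariant reflexive sheaves
of rank one, and $\theta(\omega_X)=0$ by Serre duality. Together with
\eqref{eq-one} and Kawamata--Viehweg vanishing, this shows that
$H^0(X,-K_X)$ has trivial determinant and dimension $1$ modulo $5$. Fix
an eigenbasis of this space. The divisor of each basis vector is a
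single reduced orbit. Indeed, a nonzero proper invariant subdivisor $W$
would have $\chi(\OO_X(-W))=0$ by vanishing, contrary to \eqref{eq-one}.

The group $I_i$ acts on the anticanonical line at a general point of
$D_i$ by a nontrivial character. It acts by the same character on every
basis vector that does not vanish on $D_i$. As the determinant is
trivial, some basis vector $x_i$ has divisor $D_i$. The dimension is at
least six, so there is a further basis vector $x_0$, and its character
is nontrivial. By \eqref{eq-det}, its divisor $D_0$ is a reflection
divisor. Let $I_0$ be the inertia group of $D_0$.

Since there are no fixed points, $x_1,\dots,x_5$ have no common zero and
define a finite morphism $X\to\PP^4$. It factors through $X/I_0$. Its
ramification divisor lies in $|-4K_X|$ and contains $4D_0$, so it equals
$4D_0$. By purity of the branch locus, $X/I_0=\PP^4$. Thus $X$ is
birational to a hypersurface $x_0^5=g(x_1,\dots,x_5)$. Invariance under
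$I_1,\dots,I_5$ gives $g=\sum a_ix_i^5$. If some $a_i$ were zero, the
corresponding coordinate point would have a single preimage, fixed by
$A$. Hence all $a_i$ are nonzero.
\end{proof}

\section{Proof of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $G=(\Z/m)^r$. If $r\leq n$, then $G$ acts faithfully on $\PP^n$. If
$r>n$ and $c(G)\leq n$, then $(r-n)m\leq r$. A general complete
intersection of $r-n$ diagonal hypersurfaces of degree $m$ in $\PP^r$ is
then a smooth Fano variety with a faithful action of $G$.

Conversely, suppose that $G$ acts in dimension $n$ and $c(G)>n$. Then
$r>n$. By Proposition~\ref{prop-congruence}, the number $m$ is not a
prime power, so $m\geq6$.

Let $n=4$. By Theorem~\ref{thm-loginov}, Proposition~\ref{prop-mmp} and
\eqref{eq-sub}, there is a $G\Q$-Fano fourfold.
Proposition~\ref{prop-global}(1) shows that every prime power dividing
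$m$ is at most three. So $m=6$, which contradicts
Proposition~\ref{prop-six}.

Let $n=5$. Suppose that $G$ is an extension as in
Proposition~\ref{prop-mmp}. By Theorem~\ref{thm-loginov} and
\eqref{eq-sub}, the two dimensions are one and four. The group acting in
dimension one is cyclic or isomorphic to $(\Z/2)^2$. Accordingly, the
other group contains a copy of $(\Z/m)^{r-1}$ or of $2G$, the subgroup of
doubles. Both are powers of cyclic groups, and
\[
 c\bigl((\Z/m)^{r-1}\bigr)>4,\qquad
 c(2G)\geq r\Bigl(1-\frac2m\Bigr)>5\cdot\frac{m-2}{m-1}\geq4.
\]
This contradicts the case $n=4$. Hence there is a $G\Q$-Fano fivefold.
By Proposition~\ref{prop-global}(1), every prime power dividing $m$ is
at most four, so $m\in\{6,12\}$. The same inequality for $q=3$ gives
$r=6$. Since $c(G)>5$, we get $m=12$, which contradicts
Proposition~\ref{prop-twelve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cremona}]
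The groups $(\Z/2)^8$, $(\Z/3)^6$ and $(\Z/m)^4$ act faithfully on
$(\PP^1)^4$, $\Phi_3\times\Phi_3$ and $\PP^4$, respectively. An embedding
of $(\Z/4)^5$ into $\Cr_4(\C)$ is constructed in \cite{LoIII}. By
Theorem~\ref{thm-main}, the only remaining candidate is $(\Z/5)^5$. It is
ruled out by Proposition~\ref{prop-five}, because smooth quintic
fourfolds are not rational \cite{Pukhlikov}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambro}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math.
\textbf{240} (2003), 214--233.

\bibitem{AS}
M.~Atiyah and G.~Segal, \emph{The index of elliptic operators II}, Ann.
of Math. \textbf{87} (1968), 531--545.

\bibitem{Beauville}
A.~Beauville, \emph{$p$-elementary subgroups of the Cremona group},
J. Algebra \textbf{314} (2007), 553--564.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of
minimal models for varieties of log general type}, J. Amer. Math. Soc.
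\textbf{23} (2010), 405--468.

\bibitem{Blanc}
J.~Blanc, \emph{Finite abelian subgroups of the Cremona group of the
plane}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007), 21--26.

\bibitem{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The
pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013),
201--248.

\bibitem{BMSZ}
M.~Brown, J.~McKernan, R.~Svaldi and H.~Zong, \emph{A geometric
characterization of toric varieties}, Duke Math. J. \textbf{167} (2018),
923--968.

\bibitem{HM}
C.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness
conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem{Kawamata}
Y.~Kawamata, \emph{Subadjunction of log canonical divisors II}, Amer. J.
Math. \textbf{120} (1998), 893--899.

\bibitem{KollarPairs}
J.~Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math.
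\textbf{62}, Part 1 (1997), 221--287.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem{KZ}
J.~Koll\'ar and Z.~Zhuang, \emph{Essential dimension of isogenies},
preprint, 2024.

\bibitem{LX}
C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components},
J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.

\bibitem{LoI}
K.~Loginov, \emph{Finite abelian groups acting on rationally connected
threefolds I: Groups of product type}, \'Epijournal G\'eom.
Alg\'ebrique \textbf{10} (2026), Article 13.

\bibitem{Lo26}
K.~Loginov, \emph{Actions of $(\Z/4)^4$ on rationally connected
threefolds}, arXiv:2607.23587.

\bibitem{LoIII}
K.~Loginov, \emph{Finite abelian groups acting on rationally connected
threefolds III: Classification}, arXiv:2611.28885.

\bibitem{LPZ}
K.~Loginov, A.~Pinardin and Z.~Zhang, \emph{Finite abelian groups acting
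on rationally connected threefolds II: Groups of K3 type},
arXiv:2509.02531.

\bibitem{Olson}
J.~Olson, \emph{A combinatorial problem on finite abelian groups I},
J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{PS}
Yu.~Prokhorov and C.~Shramov, \emph{Jordan property for Cremona groups},
Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem{Pukhlikov}
A.~Pukhlikov, \emph{Birational isomorphisms of four-dimensional
quintics}, Invent. Math. \textbf{87} (1987), 303--329.

\bibitem{Xu}
C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math.
\textbf{150} (2014), 409--414.

\end{thebibliography}
\end{document}
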